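# A SHORT PROOF OF THE DIMENSION REDUCTION FOR STOCHASTIC NETWORKS WITH MULTIPLE STABLE POINTS

Claude

*Autonomous unpublished manuscript*

Antunes, Fricker, Robert and Tibi classified the equilibrium points of a large loss network by relating the local minima and saddle points of a Lyapunov function $g$ on a simplex to those of a function $\phi$ of a few variables. A short proof of their theorem is given. Up to a constant, $g$ and $\phi$ are the two partial minima of one explicit function, convex in each of its two arguments. This matches their local minima directly, and the statement on saddle points then follows from the convexity of $g$ in a single direction. No Hessian matrix has to be computed, and the nondegeneracy assumption of the original proof is not needed.

**1. Introduction.** This note concerns the main result, Theorem 3, of Antunes, Fricker, Robert and Tibi [1]. The model and its two energy functions are recalled first.

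*The network.* Customers of $K$ classes travel among nodes of capacity $C$. Those of class $k$ arrive at each node at rate $\lambda_k>0$, change nodes at rate $\gamma_k>0$ and complete their service at rate $\mu_k\ge0$. Each of them needs $A_k$ units of capacity, $1\le A_k\le C$, and is lost if they are unavailable. These conditions on the parameters, tacit in [1], ensure that every class enters the network and moves in it. The possible states of a node form the finite set

$$\mathcal X=\{n\in\mathbb N^K: A_1n_1+\cdots+A_Kn_K\le C\},$$

which contains $0$ and the unit vectors $f_1,\dots,f_K$. Let $\mathcal P(\mathcal X)$ be the simplex of probability distributions on $\mathcal X$ and $\mathcal R=(0,+\infty)^K$. For $y\in\mathcal P(\mathcal X)$ and $\rho\in\mathcal R$, set

$$\langle\mathbb I_k,y\rangle=\sum_{n\in\mathcal X}n_ky_n,\qquad Z(\rho)=\sum_{n\in\mathcal X}\frac{\rho^n}{n!},\qquad \nu_\rho(n)=\frac1{Z(\rho)}\frac{\rho^n}{n!},$$

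where $\rho^n=\prod_k\rho_k^{n_k}$ and $n!=\prod_k n_k!$.

*Two energy functions.* With $\alpha_k=\lambda_k/\gamma_k$, $\beta_k=(\gamma_k+\mu_k)/\gamma_k$ and $0\log0=0$, the functions of [1] are

$$(1)\qquad g(y)=\sum_{n\in\mathcal X}y_n\log(n!\,y_n)-\sum_{k=1}^K\int_0^{\langle\mathbb I_k,y\rangle}\log\frac{\alpha_k+x}{\beta_k}\,dx,$$

$$(2)\qquad \phi(\rho)=-\log Z(\rho)+\sum_{k=1}^K(\beta_k\rho_k-\alpha_k\log\rho_k).$$

The first is a Lyapunov function for the mean-field limit of the network. Theorem 3 of [1] says that $\rho\mapsto\nu_\rho$ matches the local minima of $\phi$ with those of $g$, and sends saddle points to saddle points. It is the tool by which networks with several stable points are found there.

The proof in [1], which appears to be the only one in the literature, is spectral. Both Hessians are computed, that of $\phi$ through the covariances of $\nu_\rho$. Two changes of variables and orthogonal projections reduce them to $\mathcal W(I-\mathcal W)$ and $I-\mathcal W$ for a Gram matrix $\mathcal W$, whose eigenvalues are then discussed. To pass from quadratic forms back to local minima, the critical points are assumed to be nondegenerate.

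*Outline of the paper.* Section 2 introduces a function $F(y,\rho)$ whose minimum over $y$ is $\phi(\rho)$ and whose minimum over $\rho$ is $g(y)$ plus a constant. Section 3 deduces the theorem, degenerate critical points included. The proofs use only calculus and the positivity of relative entropy. No result of [1], or of the works cited below, is assumed.

*Relative entropy and loss networks.* The closest earlier work on this model is Tibi [7], Section 4, where $g$ is written as a relative entropy plus a function of the loads in order to explain its Lyapunov property. That formula amounts to relation (5) below with $\rho$ tied to $y$ by $\rho=r(y)$. The present proof depends on letting the two variables move independently. Budhiraja, Dupuis, Fischer and Ramanan [3] construct such Lyapunov functions for a wider class of systems, and Puhalskii [6] proves the metastability of the network.

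*Duality in nonconvex optimization.* Comparing two problems by minimizing one function in two different orders is a classical idea. It underlies the duality of Toland [8] for differences of convex functions, and in the variables $\log\rho_k$ the function $\phi$ is, up to a constant, a dual of $g$ in this sense. The transfer of local minima between dual problems is studied in Pham Dinh and Le Thi [5]. See also Neal and Hinton [4] for a similar free energy attached to the EM algorithm, and Bovier and Gayrard [2] for Legendre duality between local extrema in mean-field spin models. The contribution of this note is to recognize $g$ and $\phi$ as such a pair, and to reduce the assertion on saddle points to the one on minima.

**2. An energy function on $\mathcal P(\mathcal X)\times\mathcal R$.** In this section, $g$ and $\phi$ are derived from a common function. Let $r:\mathcal P(\mathcal X)\to\mathcal R$ be the affine map with coordinates

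$$r_k(y)=\frac{\alpha_k+\langle\mathbb I_k,y\rangle}{\beta_k},\qquad 1\le k\le K,$$

and put

$$(3)\qquad F(y,\rho)=\sum_{n\in\mathcal X}y_n\log(n!\,y_n)+\sum_{k=1}^K\beta_k\bigl(\rho_k-r_k(y)\log\rho_k\bigr).$$

PROPOSITION 1. *The functions $F(\cdot,\rho)$ and $F(y,\cdot)$ are convex, and their unique minimizers are $\nu_\rho$ and $r(y)$, respectively. The minimal values are*

$$(4)\qquad F(\nu_\rho,\rho)=\phi(\rho)\quad\text{and}\quad F(y,r(y))=G(y),$$

*where $G=g+c$ for some constant $c$.*

PROOF. Since $\log(n!\,\nu_\rho(n))=\sum_kn_k\log\rho_k-\log Z(\rho)$ and $\beta_kr_k(y)=\alpha_k+\langle\mathbb I_k,y\rangle$,

$$(5)\qquad F(y,\rho)=\phi(\rho)+\sum_{n\in\mathcal X}y_n\log\frac{y_n}{\nu_\rho(n)}.$$

The last sum is a relative entropy. It is convex in $y$, nonnegative, and zero only at $y=\nu_\rho$.

For $s>0$, the function $u\mapsto u-s\log u$ is strictly convex and minimal at $u=s$. By (3), $F(y,\cdot)$ is thus convex with unique minimizer $r(y)$. At that point, the $k$th term of the second sum in (3) is $\beta_k(s-s\log s)$, with $s=(\alpha_k+x)/\beta_k$ and $x=\langle\mathbb I_k,y\rangle$. Its derivative in $x$ is $-\log s$, so comparison with (1) shows that $F(y,r(y))-g(y)$ is constant. □

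In particular, for all $\sigma\in\mathcal R$ and $z\in\mathcal P(\mathcal X)$,

$$(6)\qquad G(\nu_\sigma)\le F(\nu_\sigma,\sigma)=\phi(\sigma)\quad\text{and}\quad \phi(r(z))\le F(z,r(z))=G(z).$$

Moreover, if both $y=\nu_\rho$ and $\rho=r(y)$ hold, then $G(y)=\phi(\rho)$ by (4).

**3. Local minima and saddle points.** The function $g$ is regarded as a function on $\mathcal P(\mathcal X)$. It is smooth at interior points, where its derivatives are taken along vectors whose coordinates sum to $0$.

A *saddle point* can mean a critical point which is neither a local minimum nor a local maximum. It can also mean, as in the proof in [1], a critical point at which the Hessian form takes both signs. The two notions agree at nondegenerate points, and the theorem is proved for each of them.

THEOREM 1 (Theorem 3 of [1], without nondegeneracy). *Let $\rho\in\mathcal R$.*

1. *The function $\phi$ has a local minimum at $\rho$ if and only if $g$ has a local minimum at $\nu_\rho$. All the local minima of $g$ on $\mathcal P(\mathcal X)$ are obtained in this way.*
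2. *If $\phi$ has a saddle point at $\rho$, then $g$ has a saddle point at $\nu_\rho$.*

PROOF. One may work with $G$ in place of $g$. Recall that a local minimum or a critical point of a convex function is a global minimum.

*Local minima.* Let $\rho$ be a local minimum of $\phi$ and $y=\nu_\rho$. For $\sigma$ near $\rho$,

$$F(y,\sigma)\ge\phi(\sigma)\ge\phi(\rho)=F(y,\rho),$$

hence $\rho=r(y)$ by Proposition 1. If $z$ is near $y$, then $r(z)$ is near $\rho$, and (6) gives

$$G(z)\ge\phi(r(z))\ge\phi(\rho)=G(y).$$

So $y$ is a local minimum of $G$.

The converse is the same argument with the variables exchanged. Let $y\in\mathcal P(\mathcal X)$ be a local minimum of $G$ and $\rho=r(y)$. For $z$ near $y$,

$$F(z,\rho)\ge G(z)\ge G(y)=F(y,\rho),$$

hence $y=\nu_\rho$. If $\sigma$ is near $\rho$, then $\nu_\sigma$ is near $y$, and (6) gives

$$\phi(\sigma)\ge G(\nu_\sigma)\ge G(y)=\phi(\rho).$$

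So $\rho$ is a local minimum of $\phi$. It is the only vector with $\nu_\rho=y$, because $\rho_k=\nu_\rho(f_k)/\nu_\rho(0)$. This establishes assertion 1.

*Saddle points.* Let $\rho$ be a critical point of $\phi$ and $y=\nu_\rho$. The nonnegative function $F(y,\cdot)-\phi$ vanishes at $\rho$. Thus $\rho$ is critical for $F(y,\cdot)$, and $\rho=r(y)$. In turn, the nonnegative function $F(\cdot,\rho)-G$ vanishes at the interior point $y$, where $F(\cdot,\rho)$ is minimal. Thus $y$ is critical for $G$.

Now move mass from the state $0$ to the state $f_1$, that is, in the direction $v=\delta_{f_1}-\delta_0$. By (1),

$$(7)\qquad \frac{d^2}{dt^2}G(y+tv)\Big|_{t=0}=\frac1{y_0}+\frac1{y_{f_1}}-\frac1{\alpha_1+\langle\mathbb I_1,y\rangle}>0,$$

since $\langle\mathbb I_1,y\rangle\ge y_{f_1}$. Hence $y$ is not a local maximum. If $\rho$ is a saddle point, then $y$ is not a local minimum either, by assertion 1. This gives assertion 2 for the first notion of saddle point.

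For the second notion, denote by $Q_\phi$ and $Q_g$ the Hessian forms at the critical points $\rho$ and $y$. For $a\in\mathbb R^K$ and small $t$, relation (6) gives

$$G(\nu_{\rho+ta})-G(y)\le\phi(\rho+ta)-\phi(\rho).$$

Dividing by $t^2/2$ and letting $t\to0$, one gets $Q_g(h)\le Q_\phi(a)$, where $h$ is the derivative of $t\mapsto\nu_{\rho+ta}$ at $0$. So $Q_g$ takes a negative value whenever $Q_\phi$ does, while $Q_g(v)>0$ by (7). □

*Boundary points.* Nothing is lost by taking $\rho$ in $\mathcal R$ rather than in $\mathbb R_+^K$. If some $\rho_k$ is $0$, then $\phi(\rho)=+\infty$, so $\rho$ is neither a local minimum nor a saddle point of $\phi$. Also $\nu_\rho(f_k)=0$, so $\nu_\rho$ is not a local minimum of $g$, since by assertion 1 all of these have positive coordinates.

## REFERENCES

[1] ANTUNES, N., FRICKER, C., ROBERT, PH. and TIBI, D. (2008). Stochastic networks with multiple stable points. *Ann. Probab.* **36** 255–278. arXiv:math/0601296.

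[2] BOVIER, A. and GAYRARD, V. (1996). Hopfield models as generalized random mean field models. arXiv:cond-mat/9607103.

[3] BUDHIRAJA, A., DUPUIS, P., FISCHER, M. and RAMANAN, K. (2014). Local stability of Kolmogorov forward equations for finite state nonlinear Markov processes. arXiv:1412.5555.

[4] NEAL, R. M. and HINTON, G. E. (1998). A view of the EM algorithm that justifies incremental, sparse, and other variants. In *Learning in Graphical Models* (M. I. Jordan, ed.) 355–368. Kluwer, Dordrecht.

[5] PHAM DINH, T. and LE THI, H. A. (1997). Convex analysis approach to d.c. programming: Theory, algorithms and applications. *Acta Math. Vietnam.* **22** 289–355.

[6] PUHALSKII, A. A. (2022). On the metastability of a loss network with diminishing rates. arXiv:2201.03273.

[7] TIBI, D. (2010). Metastability in communication networks. arXiv:1002.0796.

[8] TOLAND, J. F. (1978). Duality in nonconvex optimization. *J. Math. Anal. Appl.* **66** 399–415.
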